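\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,url}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem*{main}{Main Theorem}
\newtheorem*{prop}{Proposition}

\title[Square-free values]{Square-free values, pigeonholes, narrow progressions and the scarcity of divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A cubic polynomial meeting the obvious necessary conditions is square-free at a positive proportion of the primes. We give a short proof of this theorem of Helfgott's.
\end{abstract}
\maketitle

Call an integer {\em square-free} if the square of no prime divides it. Given a cubic polynomial $f$ with integer coefficients, should $f(p)$ be square-free for infinitely many primes $p$? Two things can prevent this: $f$ may have a repeated root, or there may be a prime $q$ such that $q^2\mid f(x)$ for all $x$ coprime to $q$. The problem is to show that nothing else can.

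Erd\H{o}s \cite{Er} dealt with integer arguments in 1953 and raised the question for primes; more generally, he asked when a polynomial of degree $k+1$ takes values free of $k$th powers at infinitely many primes. Large degrees were treated by Hooley \cite{Ho} and Nair \cite{Na}. Helfgott settled the case of cubics with Galois group $A_3$ in \cite{He1}, and that of all cubics in \cite{He2}, with full details in \cite{He3}. His proof rests on Mordell--Weil lattices, sphere packings, large deviations and the modularity of elliptic curves.

A second proof, valid for irreducible polynomials of every degree $k+1\geq 3$, is due to Reuss \cite{Re}, who built on Heath-Brown's work on $n^2+1$ \cite{HB}. It is the simplest earlier proof that I know of, and recent work (\cite{BWX}, \cite{OA}) still turns to it for cubics. It uses the factorization of ideals, Dirichlet's unit theorem, Heath-Brown's bounds for points on curves and for generalized Vandermonde determinants, reduced bases of lattices, and an elimination in several variables.

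None of these tools is needed. We shall prove the theorem in the following form, which includes Reuss's error term. Throughout, $p$ and $q$ are primes, and $\rho(m)$ is the number of roots of $f$ in $(\mathbb{Z}/m\mathbb{Z})^*$.

\begin{main}
Suppose that $f\in\mathbb{Z}[x]$ has degree $3$ and three distinct roots. Then, for every $K>0$,
\[
|\{p\leq N: f(p)\text{ is square-free}\}| = C_f\,\pi(N)+O_{f,K}\left(\frac{N}{(\log N)^K}\right),
\]
where $C_f=\prod_q\left(1-\rho(q^2)/\phi(q^2)\right)$. If $\rho(q^2)<\phi(q^2)$ for all $q$, then $C_f>0$, and so $f(p)$ is square-free for infinitely many $p$.
\end{main}

The whole difficulty lies with the squares of large primes. Here is what we shall prove about them.

\begin{prop}
Let $g\in\mathbb{Z}[x]$ be monic and irreducible, of degree $n=2$ or $3$. Let $X\geq 1$ and $Q\geq X^{4/5}$. Let $S$ be the set of integers $x\in[X,2X)$ such that $q^2\mid g(x)$ for some prime $q\in(Q,2Q]$. Then $|S|\ll_{g,\epsilon}X^{9/10+\epsilon}$ for every $\epsilon>0$.
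\end{prop}

(For comparison, the exponent drawn from Reuss's estimates in \cite[\S 3]{BWX} is $12/13+\epsilon$.) The tools are the pigeonhole principle, Minkowski's convex body theorem, one $3\times 3$ determinant, and the bound $O_\epsilon(|D|^\epsilon)$ for the number of divisors of an integer $D\neq 0$.

Several of the ideas are borrowed. Passing to the field generated by a root $\theta$ is a device of Nair's. From Heath-Brown and Reuss I take the plan of writing $x-\theta$ essentially as $\alpha^2\beta$, sorting the solutions by the direction of $\alpha$, and forcing a determinant to vanish; arguments of the last kind go back to Jarn\'{\i}k \cite{Ja} and Bombieri and Pila \cite{BP}. Divisors of a resultant are used in \cite[\S 4]{HB}, and critical values serve to control degenerate cases in OpenAI's work on quartics \cite{OA}. There are two main departures. We get the factorization from pigeonholes rather than ideals, and we cover the possible $\alpha$ by arithmetic progressions pointing almost at the origin. Along each progression, the problem becomes one about a rational function of one variable.

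\medskip
{\em From the proposition to the theorem.}
This step is routine. Let $N$ be large and put $z=(\log N)^{2K}$. By Hensel's lemma, $f$ has $O(1)$ roots modulo $q^2$, uniformly in $q$. Hence the product $C_f$ converges, and is positive if each factor is. Moreover, $f$ has $O(m^{1/4})$ roots modulo $m^2$ for $m$ square-free.

Let us first check that
\begin{equation}\label{eq:tail}
|\{1\leq x\leq N: q^2\mid f(x)\text{ for some }q>z\}|\ll N/z+N^{9/10+\epsilon}.
\end{equation}
Each $q\in(z,N^{9/10}]$ accounts for $O(N/q^2+1)$ values of $x$, and the total is acceptable. Let $q>N^{9/10}$. Write $f$ as an integer times a product of non-constant irreducible polynomials in $\mathbb{Z}[x]$ with positive leading coefficients. Our $q$ is too large to divide that integer or the resultant of two of the factors. Thus $q^2\mid h(x)$ for some factor $h$. If $h$ is linear, this forces $h(x)=0$. Otherwise, let $h$ have degree $n$ and leading coefficient $c$. Then $g(y)=c^{n-1}h(y/c)\in\mathbb{Z}[y]$ is monic and irreducible, and $q^2$ divides $g(cx)\neq 0$. There are $O((\log N)^2)$ dyadic ranges for the pair $(cx,q)$, and the Proposition applies to each. This gives \eqref{eq:tail}.

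Now let $P=P(p)$ be the product of the primes $q\leq z$ with $q^2\mid f(p)$. The sum $\sum_{m\mid P,\,m\leq z}\mu(m)$ equals $1$ if $P=1$. If $P>1$, fix $q\mid P$. For $m\mid P/q$, the terms $m$ and $mq$ cancel if both are present, so the sum is bounded in absolute value by the number of divisors of $P$ in $(z,z^2]$. Summed over $p\leq N$, this number is
\[
\ll\sum_{z<m\leq z^2}m^{1/4}\left(\frac{N}{m^2}+1\right)\ll Nz^{-1/2}.
\]
Together with \eqref{eq:tail}, this shows that
\[
|\{p\leq N: f(p)\text{ is square-free}\}|
=\sum_{m\leq z}\mu(m)\,|\{p\leq N: m^2\mid f(p)\}|+O(Nz^{-1/2}).
\]
The Siegel--Walfisz theorem \cite[Ch.\ 22]{Da} states that, for any fixed $M>0$, each reduced class to a modulus $k\leq(\log N)^M$ contains $\pi(N)/\phi(k)+O_M(N/(\log N)^M)$ primes $p\leq N$. A class that is not reduced contains at most one prime. Taking $M=4K$, we find that the right side is
\[
\pi(N)\sum_{m\leq z}\frac{\mu(m)\rho(m^2)}{\phi(m^2)}+O(Nz^{-1/2})=C_f\,\pi(N)+O(Nz^{-1/2}),
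\]
since the $m$th term of the series is $O(m^{-3/2})$. It remains to prove the Proposition.

\medskip
{\em Factorization by pigeonholes.}
From now on, implied constants depend only on $g$ and $\epsilon$, and we may assume that $X$ is large and $S$ is non-empty. Let $\theta=\theta_1,\dotsc,\theta_n$ be the roots of $g$. Identify $\mathbb{Z}[\theta]$ with $\mathbb{Z}^n$ by means of the basis $1,\theta,\dotsc,\theta^{n-1}$. For $v=(c_0,\dotsc,c_{n-1})\in\mathbb{R}^n$, write $|v|$ for its Euclidean length and put $v_i=\sum_k c_k\theta_i^k$. Thus subscripts denote {\em conjugates}, not coordinates. The map $v\mapsto(v_i)_i$ is given by a fixed invertible Vandermonde matrix, and so $|v|\asymp\max_i|v_i|$. Since $g$ is irreducible, the conjugates of a non-zero $v\in\mathbb{Z}^n$ are all non-zero. Set
\[
A=Q^{1/n},\qquad B=X/A^2.
\]

Let $x\in S$, and write $g(x)=dq^2$ with $Q<q\leq 2Q$. Then $1\leq d\ll B^n$; in particular, $B\gg 1$. For any integer $m\geq 1$, there are more than $m$ polynomials of degree $<n$ with integer coefficients in $[0,m^{1/n}]$, and so two of them agree modulo $m$ at $x$. Take their difference, first for $m=q$ and then for $m=d$. We get non-zero integer polynomials $a$, $b$ of degree $<n$ such that
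\[
q\mid a(x),\qquad d\mid b(x),
\]
with coefficients bounded by $q^{1/n}\ll A$ and $d^{1/n}\ll B$ respectively. The gcd of the coefficients of $a$ is less than the prime $q$, so we may divide by it and assume that it is $1$.

Put $\alpha=a(\theta)$ and $\beta=b(\theta)$. In the ring $\mathbb{Z}[\theta]$, modulo $x-\theta$, we have $\alpha^2\beta\equiv a(x)^2b(x)$, and this is a multiple of $g(x)\equiv g(\theta)=0$. Hence $\alpha^2\beta=\gamma\cdot(x-\theta)$ for some non-zero $\gamma\in\mathbb{Z}[\theta]$. As $|\gamma_i|\ll A^2B/X=1$, this $\gamma$ lies in a finite set depending only on $g$. Splitting $S$ into $O(1)$ parts and renaming one of them $S$, we may assume that $\gamma$ is the same for all $x\in S$. Since $|\alpha_i^2\beta_i|\gg X=A^2B$, the bounds $|\alpha_i|\ll A$ and $|\beta_i|\ll B$ are both sharp.

We have thus attached to every $x\in S$ two lattice points $\alpha=\alpha(x)$ and $\beta=\beta(x)$ with
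\begin{equation}\label{eq:factor}
\alpha_i^2\beta_i=\gamma_i\cdot(x-\theta_i),\qquad|\alpha_i|\asymp A,\qquad|\beta_i|\asymp B\qquad(1\leq i\leq n).
\end{equation}
We write $\alpha'$, $\beta'$ for the points attached to $x'$, and so on. The direction of $\alpha$ almost determines $x$:
\begin{quotation}
(*)\quad a line through the origin contains $\alpha(x)$ for only $O(1)$ elements $x\in S$.
\end{quotation}
Indeed, the line determines the primitive vector $\alpha$ up to sign. The polynomials $g$ and $a$ have a common root modulo $q$, so $q$ divides their resultant $\alpha_1\dotsb\alpha_n$, which is a non-zero integer of size $O(Q)$. This leaves $O(1)$ choices for $q$. Each leaves $O(1)$ choices for $x$, because $g$ has $O(1)$ roots modulo $q^2$ and $q^2>X$.

\medskip
{\em Small cofactors.}
We shall now show that
\begin{equation}\label{eq:small}
|S|\ll B^n.
\end{equation}
By \eqref{eq:factor}, $\alpha_i=\omega_i\sqrt{x-\theta_i}$, where we take the principal square root and $\omega_i^2=\gamma_i/\beta_i$. There are $O(B^n)$ possibilities for $\beta$, and hence for $(\omega_1,\dotsc,\omega_n)$. Suppose that $x$ and $x'$ give rise to the same $\omega_i$ for all $i$. We have
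\begin{equation}\label{eq:ratio}
\frac{x'-\theta_i}{x-\theta_i}=\frac{x'}{x}+O\left(\frac{|x'-x|}{X^2}\right).
\end{equation}
Taking square roots and multiplying by $\alpha_i$, we see that the vector $\alpha'-\sqrt{x'/x}\,\alpha$ has length $O(A|x'-x|/X^2)$. The parallelogram spanned by $\alpha$ and $\alpha'$ therefore has area
\[
\ll A^2|x'-x|/X^2\ll|x'-x|/X.
\]
A lattice parallelogram has area $0$ or at least $1$. So, if $|x'-x|$ is less than a small constant times $X$, then $\alpha$ and $\alpha'$ are proportional. Cutting $[X,2X)$ into $O(1)$ intervals and applying (*), we find $O(1)$ values of $x$ for each $(\omega_1,\dotsc,\omega_n)$. This proves \eqref{eq:small}.

If $n=2$, then $B^n=X^2/Q^2\leq X^{2/5}$, and the Proposition follows. It also follows if $n=3$ and $B\leq X^{3/10}$. We may thus assume that
\[
n=3,\qquad X^{3/10}<B=X/Q^{2/3}\leq X^{7/15}.
\]
The case to keep in mind is $A=B=X^{1/3}$. There are then about $X$ candidates for $\alpha$, and we must rule out nearly all of them.

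\medskip
{\em Progressions that point at the origin.}
Put
\[
\delta=\frac{1}{B\log X},
\]
and note that $1/X\leq\delta^2$. Call a subset of $S$ {\em narrow} if any two of its points $\alpha(x)$ make an angle of at most $2\delta$ at the origin, and all of them lie in one progression
\[
\{v+te:t\in\mathbb{Z}\},\qquad v,e\in\mathbb{Z}^3\setminus\{0\},\quad|v|,|e|\leq X.
\]
We claim that
\begin{equation}\label{eq:cover}
\text{$S$ is the union of $O(A^2\delta^{-2/3})$ narrow sets.}
\end{equation}

Choose a maximal family of unit vectors $u\in\mathbb{R}^3$ whose mutual angles exceed $\delta$. For each $u$, consider the solid cylinder centred at the origin with axis $\mathbb{R}u$, length $4\delta^{-2/3}$ and radius $\delta^{1/3}$. It is convex and symmetric, and its volume is $4\pi>8$. By Minkowski's theorem, it contains a non-zero point $e_u\in\mathbb{Z}^3$.

By maximality, we can assign to each $x\in S$ a vector $u$ making an angle of at most $\delta$ with $\alpha(x)$. Put $x$ and $x'$ in the same class if they have the same $u$ and $\alpha'-\alpha\in\mathbb{Z}e_u$. Every class is narrow.

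How many classes are there? From each class pick one point $v=\alpha(x)$, and form the pairs
\[
(u,w),\qquad w=v+te_u,\quad t\in\mathbb{Z},\quad 0\leq t\leq T=\eta A\delta^{2/3},
\]
where the constant $\eta>0$ is small enough that $T|e_u|\leq|v|/2$ always. Each class yields more than $T$ pairs, and no pair arises twice. Each $w$ has length $\asymp A$, and its distance from $\mathbb{R}u$ is $\ll A\delta+T\delta^{1/3}\ll A\delta$. Thus $u$ makes an angle $O(\delta)$ with $w$ or $-w$. Since the vectors $u$ are $\delta$-separated, a given $w$ occurs in $O(1)$ pairs. Hence there are $O(A^3)$ pairs and $O(A^3/T)$ classes, and \eqref{eq:cover} follows.

Our remaining task is to show that a narrow set has $O(X^\epsilon)$ elements. Fix a non-empty narrow set $S_0$, with its vectors $v$ and $e$. By (*), we may assume that $v$ and $e$ are linearly independent.

\medskip
{\em A determinant too small to be non-zero.}
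As $\alpha$ moves along a line, \eqref{eq:factor} keeps the direction of $\beta$ very near a smooth curve. A short enough arc of that curve is so nearly straight that the points $\beta$ must lie in a plane through the origin. Let us prove this.

Take $x,x',x''\in S_0$. Let $\zeta$ be a vector in the real plane spanned by $v$ and $e$, orthogonal to $\alpha$ and of the same length. Put $r_i=\zeta_i/\alpha_i$, so that $|r_i|\ll 1$. Since $S_0$ is narrow, $\alpha'=s(\alpha+\xi\zeta)$ for real numbers $s\asymp 1$ and $\xi=O(\delta)$. By \eqref{eq:factor}, \eqref{eq:ratio} and the inequality $1/X\leq\delta^2$,
\[
\frac{\beta_i'}{\beta_i}=\frac{x'-\theta_i}{x-\theta_i}\cdot\frac{1}{s^2(1+\xi r_i)^2}
=\frac{x'}{xs^2}\,(1-2\xi r_i)+O(\delta^2).
\]
The same reasoning applies to $x''$, with the same $r_i$. Thus
\[
\beta_i'/\beta_i=\kappa'+\sigma'r_i+O(\delta^2),\qquad
\beta_i''/\beta_i=\kappa''+\sigma''r_i+O(\delta^2),
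\]
where $\kappa',\kappa'',\sigma',\sigma''$ do not depend on $i$, and $\sigma',\sigma''=O(\delta)$.

Consider the determinant with rows $(1,1,1)$, $(\beta_i'/\beta_i)_i$ and $(\beta_i''/\beta_i)_i$. Subtract multiples of the first row to remove $\kappa'$ and $\kappa''$, and expand linearly in the other two rows. The term in which both are multiples of $(r_i)_i$ vanishes, so the determinant is $O(\delta^3)$. Now multiply the $i$th column by $\beta_i$ and pass from conjugates to coordinates. We obtain
\[
|\det(\beta,\beta',\beta'')|\ll B^3\delta^3=(\log X)^{-3}.
\]
The left side is an integer, and so it is $0$.

The points $\beta(x)$, $x\in S_0$, therefore lie in the span of at most two of them. For each of these two, the condition $\Tr(\lambda\beta)=0$ is a linear equation in the three coordinates of $\lambda\in\mathbb{Z}[\theta]$, with integer coefficients of size $O(B)$. By Cramer's rule, there is a common solution $\lambda\neq 0$ with $|\lambda|\ll B^2$. Then
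\begin{equation}\label{eq:plane}
\lambda_1\beta_1+\lambda_2\beta_2+\lambda_3\beta_3=0\qquad\text{for every }x\in S_0.
\end{equation}

\medskip
{\em A rational function is seldom an integer.}
Let $L_i(t)=v_i+te_i$ and $F=L_1L_2L_3$. The zeros $\tau_i=-v_i/e_i$ of $F$ are the conjugates of $-v/e$, an irrational element of the cubic field $\mathbb{Q}(\theta)$. Hence they are distinct. Define
\[
U=\sum_{i=1}^3\theta_i\lambda_i\gamma_i\frac{F^2}{L_i^2},\qquad
V=\sum_{i=1}^3\lambda_i\gamma_i\frac{F^2}{L_i^2}.
\]
These are polynomials in $t$ of degree at most $4$. Their coefficients are of size $X^{O(1)}$, and are integers, being symmetric integer polynomials in $\theta_1,\theta_2,\theta_3$. If $x\in S_0$ and $\alpha(x)=v+te$, then $\beta_i=\gamma_i\cdot(x-\theta_i)/L_i(t)^2$, and \eqref{eq:plane} becomes
\begin{equation}\label{eq:rational}
U(t)=x\,V(t).
\end{equation}

We claim that $R=U/V$ is not a polynomial. Only the $i$th term of $V$ survives at $\tau_i$, so $V(\tau_i)\neq 0$. On the other hand, $U-\theta_iV$ is divisible by $L_i^2$. Hence
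\[
R(\tau_i)=\theta_i,\qquad R'(\tau_i)=0\qquad(i=1,2,3).
\]
If $R$ were a polynomial, it would be non-constant and have three critical points, and so its degree would be at least $4$. As $\deg U\leq 4$, this would make $V$ a non-zero constant. Then $1/F^2$ would be a linear combination of the $1/L_i^2$, and all its residues would vanish. But its residue at $\tau_i$ is $-F''(\tau_i)/F'(\tau_i)^3$, and $F''$, which has degree $1$, cannot have three zeros. The claim is proved.

By Gauss's lemma, we can write $U=WU_0$ and $V=WV_0$ in $\mathbb{Z}[t]$, where $U_0$ and $V_0$ have no common root. By the claim, $V_0$ is not constant. The coefficients of $U_0$ and $V_0$ are of size $X^{O(1)}$, because their leading coefficients divide those of $U$ and $V$, and their roots, being roots of $U$ or $V$, are of size $X^{O(1)}$. So their resultant $D$ is a non-zero integer of size $X^{O(1)}$, and it lies in the ideal $(U_0,V_0)$ of $\mathbb{Z}[t]$.

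Set aside the at most four zeros of $W$. For any other $t$ coming from $S_0$, equation \eqref{eq:rational} gives $U_0(t)=xV_0(t)$, and therefore
\[
V_0(t)\mid D.
\]
Now $D$ has $O(X^\epsilon)$ divisors, and $V_0$ takes each value at most four times. There are thus $O(X^\epsilon)$ possibilities for $t$, that is, for $\alpha(x)$. By (*), $|S_0|\ll X^\epsilon$.

Finally, we return to \eqref{eq:cover}. Since $A^2B=X$ and $B>X^{3/10}$,
\[
|S|\ll A^2\delta^{-2/3}X^\epsilon=X^{1+\epsilon}B^{-1/3}(\log X)^{2/3}\ll X^{9/10+2\epsilon}.
\]
As $\epsilon$ is arbitrary, this proves the Proposition, and with it the Main Theorem.

\end{document}
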